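# Loss of hyperbolicity in a rarefied bubbly flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth compactly supported solutions of the Russo–Smereka kinetic model are studied. It is proved that no nonzero solution, of any amplitude, remains smooth and hyperbolic for all positive times, and an explicit bound for the lifespan is given. For dilute data $\varepsilon f_0$ satisfying a nondegeneracy condition, the lifespan is shown to equal $1/(\kappa\varepsilon)+O(\log(1/\varepsilon))$, with an explicit constant $\kappa$. Hyperbolicity is lost at that moment without a gradient catastrophe. Kinetic roll-over need not precede this event and need not trigger it.

## 1. Introduction

Russo and Smereka [1] described the collective motion of rigid massless bubbles in an ideal liquid by a kinetic equation of Vlasov type. They found that the linearized problem is ill-posed when the spread of the bubble momenta is too small. Teshukov [2], using his theory of generalized characteristics [3], obtained the hyperbolicity conditions and the Riemann invariants of the one-dimensional model. Exact solutions were constructed in [4]. Chesnokov and Pavlov [5] tested the hyperbolicity conditions on given profiles and noted that even a single peak can violate them. They also computed a Riemann problem in which a second peak forms (kinetic roll-over), and associated this effect with the onset of instability. These works leave open whether an initially hyperbolic flow must lose this property, and when.

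Rigorous results exist for related models. The Vlasov–Benney equation is locally well-posed for single-peak data [6] and under a Penrose condition [7]. Transforms that diagonalize the linearized operator were developed in [8, 9]. Bian and Grenier [10] recently used such a transform to prove local existence for the quasineutral Vlasov system. Smooth periodic solutions of certain finite reductions of the Benney chain are known to be very special [11]. For the one-dimensional screened Vlasov–Poisson equation, small analytic or Gevrey data give long-lived [12] and global [13] solutions.

In this paper we answer both questions for a localized cloud of bubbles. Every such flow loses hyperbolicity or smoothness in finite time, with no assumption on its size or shape. For nondegenerate dilute clouds we find the asymptotics of this time and show that it is hyperbolicity that fails. The latter result is analogous to the sharp lifespan theorems for small solutions of nonlinear wave equations [14]. We know of no earlier result of either kind for this model.

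The paper is arranged as follows. Section 2 presents the model and its hyperbolicity conditions. Section 3 provides the local theory, by a variant of the transform method of [8–10]. The general lifespan bound is proved in Section 4, and the sharp asymptotics in Section 5. Section 6 applies these results to kinetic roll-over.

## 2. Mathematical model

The distribution $f(t,x,p)$ of the bubbles in position and momentum satisfies
$$f_t+(p-j)f_x+pj_xf_p=0,\qquad j=\int pf\,dp. \tag{1}$$
By a *solution* we mean a nonnegative $C^\infty$ solution whose support is compact, locally uniformly in $t$. Put $A_k=\int p^kf\,dp$, $n=A_0$ and $e=A_2-j^2$. The moment equations give $e_t+(A_3-3jA_2+2j^3)_x=0$, so the energy $E=\int e\,dx$ is constant.

### 2.1. Hyperbolicity conditions

Let $\Pi=\{\operatorname{Im}z>0\}$. For real $g\in C_c^\infty(\mathbb R)$, the Cauchy transform
$$\mathcal Cg(z)=\int\frac{g(p)\,dp}{p-z}$$
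extends smoothly to $\overline\Pi$, and $\operatorname{Im}\mathcal Cg=\pi g$ on the real axis. If $g$ is supported in an interval of length $d$, the Plemelj formula and the maximum principle give
$$\|\mathcal Cg\|_\infty\le4d\|g'\|_\infty. \tag{2}$$
If $G$ is holomorphic in $\Pi$, continuous in $\overline\Pi$ and $O(1/z)$ at infinity, then $\int G^2dp=0$. Hence
$$\|G\|_{L^2(\mathbb R)}=\sqrt2\,\|\operatorname{Im}G\|_{L^2(\mathbb R)}. \tag{3}$$

Set $\varphi=pf$ and $b=p\varphi_p-\varphi=p^2f_p$. The characteristic function of [2, 5] is
$$\chi(t,x,z)=1-n+z^2\int\frac{f\,dp}{(p-z)^2}=1+\mathcal Cb.$$
We call $f$ *hyperbolic* at time $t$ if
$$\delta(t):=\inf_{x\in\mathbb R,\ z\in\overline\Pi}|\chi(t,x,z)|>0.$$
By the argument principle, this is Teshukov's condition that the boundary values of $\chi$ do not vanish and have zero increment of argument. When it holds, the infimum can be taken over real $z$. Since $\chi(t,x,0)=1-n$ and $n=0$ for large $|x|$, a hyperbolic flow satisfies $n<1$.

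### 2.2. Riemann invariant

For $\nu\ge0$ let
$$L=\partial_t+(p-j)\partial_x+pj_x\partial_p-\nu\partial_x^2.$$
On holomorphic functions, $p$ is replaced by $z$. We take $\nu=0$ everywhere except in Section 3. From $\mathcal C[pg]=z\,\mathcal Cg+\int g\,dp$ we obtain, for any function $j(t,x)$,
$$L\,\mathcal Cg=\mathcal C[Lg]-\partial_x\int g\,dp. \tag{4}$$
If $Lf=0$ and $j=\int\varphi\,dp$, then $L\varphi=j_x\varphi$ and $Lb=j_xb-p\varphi_x$. Since $\int b\,dp=-2j$, it follows that
$$L\chi=j_x(\chi+1)-\mathcal C[p\varphi_x]. \tag{5}$$

For a hyperbolic solution of (1), define
$$\Lambda(t,x,z)=\frac{z}{1-\mathcal C\varphi}=-\frac1R,\qquad R=\frac{n-1}{z}+\mathcal Cf.$$
Here $R$ is Teshukov's Riemann invariant. The function $\Lambda$ links the model to the Benney chain [5]. By (4), $L(1-\mathcal C\varphi)=j_x(1-\mathcal C\varphi)$, and also $Lz=j_xz$. Therefore
$$L\Lambda=0,\qquad \Lambda_z=\frac{\chi}{(1-\mathcal C\varphi)^2},\qquad \omega:=\frac{\Lambda_x}{\Lambda_z}=\frac{\mathcal C[p\varphi_x]-j_x}{\chi}. \tag{6}$$

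Because $n<1$, we have $\operatorname{Im}R>0$ in $\Pi$, so $\Lambda$ maps $\Pi$ into itself. At infinity $\Lambda=z-j-e/z+O(z^{-2})$. Nevanlinna's representation theorem [15] then gives a nonnegative measure $\varrho=\varrho_{t,x}$ such that
$$\Lambda=z-j+\int\frac{d\varrho(q)}{q-z},\qquad \varrho(\mathbb R)=e. \tag{7}$$

## 3. Cauchy problem

### 3.1. Energy estimates

Below, $\|\cdot\|$ is the norm of $L^2(dx\,dp)$. Differentiating (1) produces a term that loses one derivative. The following lemma removes it.

**Lemma 1.** *Let $j,b,\psi,r$ be real and smooth, and lie in all spatial Sobolev spaces, locally uniformly in $t$. Let $b,\psi,r$ vanish for large $|p|$. Suppose that $\chi=1+\mathcal Cb$ satisfies $|\chi|\ge\delta(t)>0$ in $\overline\Pi$, and that*
$$L\psi+bJ_x=r,\qquad J=\int\psi\,dp. \tag{8}$$
*Then the function $w=\operatorname{Im}(\mathcal C\psi/\chi)$, taken on the real axis, satisfies*
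$$\frac{\pi\|\psi\|}{\|\chi\|_\infty}\le\|w\|\le\frac{\pi\|\psi\|}{\delta},$$
$$\frac12\frac d{dt}\|w\|^2\le\frac{\pi}{\delta}\|r\|\,\|w\|+\Big(\frac{\sqrt2\,\|L\chi\|_\infty}{\delta}+\frac{2\nu\|\chi_x\|_\infty^2}{\delta^2}\Big)\|w\|^2 .$$

*Proof.* Put $G=\mathcal C\psi/\chi$. The first assertion follows from (3), applied to $G$ and to $\mathcal C\psi$.

By (4) and (8), $L\,\mathcal C\psi=\mathcal Cr-\chi J_x$. Hence
$$LG=-J_x+\frac{\mathcal Cr-G\,L\chi+2\nu\chi_xG_x}{\chi}.$$
The term $J_x$ is real, so it disappears when we take the imaginary part on the real axis.

The function $w$ vanishes for large $|p|$, and the field $(p-j,\,pj_x)$ is divergence free. Multiplying by $w$, integrating, and applying (3) to $\mathcal Cr/\chi$, $G$ and $G_x$, we obtain
$$\frac12\frac d{dt}\|w\|^2+\nu\|w_x\|^2\le\frac{\|w\|}{\delta}\Big(\pi\|r\|+\sqrt2\|L\chi\|_\infty\|w\|+2\sqrt2\,\nu\|\chi_x\|_\infty\|w_x\|\Big).$$
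Young's inequality completes the proof. ∎

For $t\ge0$ we use the coordinates $y=x-pt$ and $p$. Derivatives in these coordinates are $D^\alpha=\partial_x^{\alpha_1}Z^{\alpha_2}$, where $Z=\partial_p+t\partial_x$. The corresponding $H^s$ and $C^k$ norms are denoted by $\|\cdot\|_s$ and $|\cdot|_k$.

Let $Lf=0$ with $j=\int\varphi\,dp$. Suppose that $\operatorname{supp}f(t)$ lies in $|p|\le P$ and meets each line $x=\text{const}$ in a set of diameter at most $d=d(t)$. Constants may depend on $P$. On the support,
$$D^\alpha j=\int D^\alpha\varphi\,dp=D^\alpha u,\qquad u:=\int_{-d}^d\varphi(t,x,p+\sigma)\,d\sigma,$$
and
$$\|u\|_s\le2d\|\varphi\|_s,\qquad |u|_k\le2d|\varphi|_k. \tag{9}$$
Since $\partial_p=Z-t\partial_x$, formulae (2) and (5) give
$$\begin{gathered}\|\chi-1\|_\infty\le Cd(1+t)^2|\varphi|_2,\qquad \|\chi_x\|_\infty\le Cd(1+t)^2|\varphi|_3,\\ \|L\chi\|_\infty\le Cd\,(1+t+\|\chi\|_\infty)|\varphi|_2 .\end{gathered} \tag{10}$$

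The equation for $\varphi$ reads
$$(\partial_t+p\partial_x-\nu\partial_x^2)\varphi+pj_xZ\varphi-(j+pZj)\varphi_x-j_x\varphi=0. \tag{11}$$
The operator in the first parentheses commutes with $D^\alpha$. Apply $D^\alpha$ with $|\alpha|=s\ge2$, and put $\psi=D^\alpha\varphi$, so that $J=D^\alpha j$. The terms with $s+1$ derivatives on $\varphi$ combine into $L\psi$. Those with $s+1$ derivatives on $j$ are
$$pJ_xZ\varphi-p(ZJ)\varphi_x-J_x\varphi=bJ_x .$$

Thus (8) holds, and $r$ is a linear combination of terms $p^mD^\beta u\,D^\gamma\varphi$ with $m\le1$, $|\beta|,|\gamma|\le s$ and $|\beta|+|\gamma|\le s+2$. The Gagliardo–Nirenberg product inequality and (9) yield
$$\|r\|\le C_s\big(|u|_2\|\varphi\|_s+\|u\|_s|\varphi|_2\big)\le C_sd\,|\varphi|_2\|\varphi\|_s .$$

Let $w_\alpha$ correspond to $D^\alpha\varphi$, and set $\mathcal E_s^2=\sum_{|\alpha|=s}\|w_\alpha\|^2$. Lemma 1 and the Poincaré inequality in $p$ give, as long as $f$ is hyperbolic,
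$$\|\varphi\|_s\le C_s\|\chi\|_\infty\mathcal E_s,\qquad \mathcal E_s\le C_s\delta^{-1}\|\varphi\|_s,$$
$$\mathcal E_s'\le\frac1\delta\Big(\sqrt2\|L\chi\|_\infty+C_sd\,|\varphi|_2\|\chi\|_\infty+\frac{2\nu}{\delta}\|\chi_x\|_\infty^2\Big)\mathcal E_s . \tag{12}$$
It will be important that the coefficient of $\|L\chi\|_\infty$ does not depend on $s$. Norms of $f$ are controlled by those of $\varphi$ with one more derivative, because $f=\int_0^1\varphi_p(t,x,\theta p)\,d\theta$.

### 3.2. Existence and uniqueness

**Theorem 1.** *Let $f_0\in C_c^\infty(\mathbb R^2)$ be nonnegative and hyperbolic. Then (1) has a hyperbolic solution with $f(0)=f_0$ on a maximal open interval $(T_-,T_+)$. Every solution with the same data coincides with it on their common interval. If $T_+<\infty$, then $\|\varphi\|_{C^2}+\|j_x\|_\infty+\delta^{-1}$ is unbounded as $t\to T_+$.*

*Proof.* By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider $t\ge0$.

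For $0<\nu\le1$ we solve $Lf=0$ by iteration. Define $f^{k+1}$ by the linear equation whose coefficient $j^k$ is the moment of $f^k$. It is an average of $f_0$ over the stochastic characteristics $dx=(p-j^k)dt+\sqrt{2\nu}\,dW$, $dp=pj_x^k\,dt$. Hence it is nonnegative and vanishes for $|p|>P(0)\exp\int\|j_x^k\|_\infty dt$. The usual commutator estimate gives, for $s\ge6$,
$$\frac d{dt}\|f^{k+1}\|_{H^s}^2+2\nu\|f_x^{k+1}\|_{H^s}^2\le C(1+\|j^k\|_{H^{s+1}})\|f^{k+1}\|_{H^s}^2 .$$
Here $\|j^k\|_{H^{s+1}}\le C(\|f^k\|_{H^s}+\|f_x^k\|_{H^s})$ is square integrable in time. So, on a short interval depending on $\nu$, the iterates are bounded in the norm $\|f\|_{L_t^\infty H^s}+\|f_x\|_{L_t^2H^s}$, and they contract in this norm with $s=0$. The tame form of the estimate shows that the limit is smooth, and that it persists while its $H^6$ norm and $P$ stay bounded.

Now use (10) and (12) with $d=2P$. Suppose that $t\le1$, $P\le2P(0)$, $\delta\ge\delta(0)/2$ and $\|\varphi\|_6\le M$. Then the growth rates of $P$ and $\log\mathcal E_s$ are bounded independently of $\nu$. So is $\|\varphi_t\|_{H^4}$, and hence $\|\chi_t\|_\infty$. Choosing $M$ large in terms of the data, we recover these assumptions on an interval independent of $\nu$. Its length depends only on $P(0)$, $\delta(0)$ and $\|\varphi(0)\|_6$, and all Sobolev norms are bounded on it. A subsequence converges as $\nu\to0$ to a smooth hyperbolic solution of (1). This solution is constant along characteristics, so its support is compact.

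If the quantity in the theorem stays bounded, then so do the support and, by (12), all Sobolev norms. The solution can then be continued past $T_+$.

Finally, let $f_1$ be hyperbolic and let $f_2$ be another solution with the same data. Put $\psi=\varphi_1-\varphi_2$ and $J=j_1-j_2$, and let $L_2$ be the operator $L$ built from $j_2$. Then
$$L_2\psi+b_1J_x=j_{2x}\psi+J\varphi_{1x}.$$
The right side has norm at most $C\|\psi\|$, and $L_2\chi_1$ is bounded by (4). Lemma 1 and Gronwall's inequality give $\psi=0$. ∎

## 4. Lifespan of hyperbolic flows

**Theorem 2.** *Every nonzero hyperbolic solution of (1) has $T_+-T_-<\infty$. More precisely, there are $t_0$, $x_0$ and a horizontal segment*
$$S=\{\sigma+ih:\ \sigma_1\le\sigma\le\sigma_1+\ell\},\qquad h,\ell>0,$$
*that does not meet $\Lambda(t_0,x_0,\Pi)$. For any such segment,*
$$T_+-T_-\le\frac{8E}{h^2\ell}. \tag{13}$$

To prove this, we attach a conserved density to each $\lambda\in S$. The flux of this density at $x=-\infty$ depends on $\lambda$, whereas the energy bounds the difference between any two of the densities.

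### 4.1. Omitted segments

Suppose that at some point $(t_0,x_0)$
$$|\mathcal C\varphi|\le\tfrac12,\quad \operatorname{Re}\Lambda_z\ge\tfrac12\ \text{ in }\overline\Pi,\qquad p^2f\ge h>0\ \text{ on }[p_1,p_2]. \tag{14}$$
For real $p$ and $z\in\Pi$, the difference $\Lambda(z)-\Lambda(p)$ equals $z-p$ times a number with positive real part. Its argument therefore lies in $(-\pi/2,3\pi/2)$. Thus $\Lambda(\Pi)$ omits every point vertically below $\Lambda(p)$.

On $[p_1,p_2]$ we have
$$\operatorname{Im}\Lambda(p)=\frac{\pi p^2f}{|1-\mathcal C\varphi|^2}>h,\qquad \frac{d}{dp}\operatorname{Re}\Lambda(p)\ge\frac12 .$$
So a segment of length $(p_2-p_1)/2$ at height $h$ is omitted. In this case (13) reads
$$T_+-T_-\le\frac{16E}{h^2(p_2-p_1)}. \tag{15}$$

Conditions (14) can always be met. Take $x_0$ in the nonempty bounded open set $\{x:f(t_0,x,\cdot)\not\equiv0\}$, close to its boundary. Then $f(t_0,x_0,\cdot)$ is nonzero and as small in $C^2$ as we wish. By (2) and (6), the first two conditions hold. The third holds for suitable $h$, $p_1$ and $p_2$.

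### 4.2. Conservation law on the level curves

Work on a compact time interval containing $t_0$. On $\mathbb R\times\Pi$ consider the system
$$\dot x=\operatorname{Re}z-j,\qquad \dot z=zj_x+i\,\omega\operatorname{Im}z. \tag{16}$$
Hyperbolicity makes $\omega$ smooth and bounded, and
$$\frac d{dt}\log\operatorname{Im}z=j_x+\operatorname{Re}\omega. \tag{17}$$
Hence (16) generates diffeomorphisms of $\mathbb R\times\Pi$. They preserve $\Lambda$, since by (6)
$$\frac{d\Lambda}{dt}=\Lambda_t+(\operatorname{Re}z-j)\Lambda_x+zj_x\Lambda_z+i\Lambda_x\operatorname{Im}z=L\Lambda=0 .$$

Since $\Lambda_z\ne0$, each level set $\Lambda(t,\cdot,\cdot)=\lambda$ is locally a graph over $x$, with $dz/dx=-\omega$. Parametrize a moving piece of it by $a$. Then
$$\dot x_a=\operatorname{Re}z_a-j_xx_a=-(\operatorname{Re}\omega+j_x)x_a .$$
Comparison with (17) shows that *the flow preserves the measure $\operatorname{Im}z\,|dx|$ on the level curves.*

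Let $\Sigma(t)=\{(x,z)\in\mathbb R\times\Pi:\Lambda(t,x,z)\in S\}$. The set $\Sigma(t_0)$ has no point with $x=x_0$. It is therefore the disjoint union of two relatively open parts, $\Sigma^-(t_0)$ where $x<x_0$ and $\Sigma^+(t_0)$ where $x>x_0$. Their images $\Sigma^\pm(t)$ under the flow form a similar partition of $\Sigma(t)$. For $\lambda=\sigma+ih\in S$ put
$$\eta(t,x,\lambda)=\sum\big\{\operatorname{Im}z:\ (x,z)\in\Sigma^-(t),\ \Lambda(t,x,z)=\lambda\big\}.$$

Choose $X$ so that $x_0$ and the $x$-support of $f$ lie in $(-X,X)$ throughout the time interval. For $|x|\ge X$ we have $\Lambda=z$. There the level curve consists of the two half-lines $z=\lambda$, whose points move with velocity $\sigma$. Distant points stay outside $(-X,X)$, so by connectedness the left half-line lies in $\Sigma^-(t)$ and the right one in $\Sigma^+(t)$.

Take a distant point of the left half-line, and follow the part of the level curve in $\Sigma^-$ to the right of it. Its measure is conserved, which gives
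$$\int_{-X}^X\eta(t,x,\lambda)\,dx=\int_{-X}^X\eta(t_0,x,\lambda)\,dx+h\sigma(t-t_0). \tag{18}$$

### 4.3. Comparison of the densities

We claim that, for $\lambda_1,\lambda_2\in S$,
$$|\eta(t,x,\lambda_2)-\eta(t,x,\lambda_1)|\le\frac{4e(t,x)}h. \tag{19}$$

Fix $t$ and $x$. We first recall Lindelöf's inequality
$$\sum_{z\in\Pi:\ \Lambda(z)=\lambda}\operatorname{Im}z\le\operatorname{Im}\lambda=h. \tag{20}$$
For any finite set of roots $z_k$, the Schwarz lemma gives
$$\Big|\frac{\Lambda(z)-\lambda}{\Lambda(z)-\bar\lambda}\Big|^2\le\prod_k\Big|\frac{z-z_k}{z-\bar z_k}\Big|^2 .$$
At $z=iy$ with $y\to\infty$, the two sides are $1-4h/y+o(1/y)$ and $1-4\sum\operatorname{Im}z_k/y+o(1/y)$. This proves (20).

In particular $0\le\eta\le h$, which gives (19) when $e\ge h^2/4$.

Let $e<h^2/4$. The map
$$z\mapsto\lambda+j-\int\frac{d\varrho(q)}{q-z}$$
sends the half-plane $\operatorname{Im}z\ge h/2$ into $\operatorname{Im}z\ge h-2e/h>h/2$. It is a contraction there, with constant $4e/h^2$. By (7), its fixed point $z(\lambda)$ solves $\Lambda=\lambda$, and it depends continuously on $\lambda$.

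The arc $\{(x,z(\lambda)):\lambda\in S\}$ is connected, so it lies entirely in $\Sigma^-(t)$ or entirely in $\Sigma^+(t)$. In the first case, $h-2e/h\le\eta\le h$ for all $\lambda\in S$. In the second case, (20) gives $0\le\eta\le2e/h$ for all $\lambda\in S$. This proves (19).

Now let $\lambda_1,\lambda_2$ be the ends of $S$. By (18), the integral $\int_{-X}^X[\eta(t,x,\lambda_2)-\eta(t,x,\lambda_1)]\,dx$ is an affine function of $t$ with slope $h\ell$. By (19), its modulus is at most $4E/h$. The time interval therefore has length at most $8E/(h^2\ell)$, and Theorem 2 is proved. ∎

## 5. Dilute limit

Fix a nonzero nonnegative $f_0\in C_c^\infty(\mathbb R^2)$. For small $\varepsilon>0$ the datum $\varepsilon f_0$ is hyperbolic by (2). Denote its time $T_+$ by $T_\varepsilon$. At the points where $\partial_yf_0(y,v)=0$, define
$$\Theta(y,v)=v^2\int\frac{f_0(y,v)-f_0(y',v)}{(y-y')^2}\,dy',\qquad \kappa=\max_{\partial_yf_0=0}\Theta. \tag{21}$$

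The function $\Theta$ is continuous on this set and is nonpositive where $f_0=0$. It is positive at a maximum of $f_0(\cdot,v)$ whenever $v\ne0$ and $f_0(\cdot,v)\not\equiv0$. Hence $\kappa>0$, and the set $\mathcal M$ of maximizers is compact and lies in $\{f_0>0,\ v\ne0\}$.

**Theorem 3.** *Fix $k\ge3$.*

*(i) For every $f_0$,*
$$1/\kappa\le\liminf_{\varepsilon\to0}\varepsilon T_\varepsilon\le\limsup_{\varepsilon\to0}\varepsilon T_\varepsilon<\infty.$$
*For each $\tau_1<1/\kappa$ and all small $\varepsilon$, the estimate*
$$\big\|\varepsilon^{-1}f(t,y+pt,p)-f_0(y,p)\big\|_{C^k}\le C\varepsilon\log(1/\varepsilon) \tag{22}$$
*holds for $0\le t\le\tau_1/\varepsilon$.*

*(ii) If $\partial_y^2f_0\ne0$ on $\mathcal M$, then*
$$T_\varepsilon=\frac1{\kappa\varepsilon}+O\big(\log(1/\varepsilon)\big). \tag{23}$$
*For all small $\varepsilon$, estimate (22) holds on $[0,T_\varepsilon)$, the solution converges in $C^k$ as $t\to T_\varepsilon$, and the characteristic function of the limit has a real zero.*

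Here "small" depends on $f_0$, $k$ and $\tau_1$. The finiteness of the upper limit follows from Theorem 2. Indeed, $E=O(\varepsilon)$, and (14) holds at $t_0=0$ with fixed $x_0,p_1,p_2$ and with $h$ proportional to $\varepsilon$, so (15) gives $T_\varepsilon=O(1/\varepsilon)$. The rest of the proof occupies Sections 5.1–5.3.

### 5.1. Limiting characteristic function

Put $\tau=\varepsilon t$, $\tau_*=1/\kappa$ and $\varphi(t,x,p)=\varepsilon F(t,x-pt,p)$, so that $F(0)=\varphi_0:=pf_0$. Let $Q=[-\rho,\rho]^2$ contain $\operatorname{supp}f_0$ in its interior. We argue by continuity on $\tau\le2\tau_*$, under the assumptions
$$\operatorname{supp}F(t)\subset Q,\qquad \beta(t):=\|F(t)-\varphi_0\|_{C^3}\le\varepsilon^{1/2}. \tag{24}$$

We may take $d=4\rho/(1+t)$, and then $D^\alpha j=D^\alpha u$ on all of $Q$. By (10), $\|\chi-1\|_\infty\le C(\varepsilon+\tau)$ and $\|L\chi\|_\infty\le C\varepsilon$. Thus (12) becomes
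$$\mathcal E_s'\le\frac\varepsilon\delta\Big(C_0+\frac{C_s}{1+t}\Big)\mathcal E_s,\qquad \|F\|_{H^s}\le\frac{C_s\mathcal E_s}\varepsilon,\qquad \mathcal E_s(0)\le C_s\varepsilon, \tag{25}$$
where $C_0$ is independent of $s$. From (9) and (11),
$$\|F_t\|_{C^m}\le\frac{C_m\varepsilon}{1+t}\|F\|_{C^{m+1}}^2\qquad(m\ge0). \tag{26}$$
The characteristics of (1) in the $(y,p)$ plane have velocity $\mathbf V=(-j-pZj,\ pj_x)$, and
$$\|\mathbf V\|_{C^2(Q)}\le\frac{C\varepsilon}{1+t}. \tag{27}$$

For $t>0$ put $v=x/t$ and $\zeta=x-t\bar z\in\overline\Pi$. The substitution $p=v-y/t$ in $\chi=1+\mathcal Cb$ gives the exact formula
$$\bar\chi=1+\tau K(\tau,\zeta,v),\qquad K=\int\frac{g(\tau,y,v)}{y-\zeta}\,dy,$$
where
$$g=\Big[pF_y-\frac{pF_p-F}t\Big]_{p=v-y/t}.$$
Let $g_0=v^2\partial_yf_0(y,v)$, and let $K_0(\zeta,v)$ be its Cauchy transform in $y$.

Fix a small $\tau_0>0$ such that $\delta\ge1/2$ for $\tau\le\tau_0$ and small $\varepsilon$. For $\tau\ge\tau_0$ we have $1/t=O(\varepsilon)$. So (24) and (26) give, uniformly in $v$,
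$$\|g-g_0\|_{C_y^2}\le C(\beta+\varepsilon),\qquad \|g_\tau\|_{C_y^1}\le C\varepsilon .$$
By (2),
$$|K-K_0|+|\partial_\zeta(K-K_0)|\le C(\beta+\varepsilon),\qquad |K_\tau|\le C\varepsilon. \tag{28}$$

For real $\zeta=y$ we have $\operatorname{Im}K_0=\pi g_0$. If $v\neq0$ and $g_0(y,v)=0$, integration by parts gives $K_0=-\Theta$. If $v=0$, then $K_0=0$. Hence $1+\tau K_0$ has no real zero for $0\le\tau<\tau_*$. By homotopy in $\tau$ and the argument principle, it has no zero in $\overline\Pi$ either. At $\tau=\tau_*$ its real zeros are exactly the points of $\mathcal M$.

### 5.2. Subcritical times

Let $\tau_1<\tau_*$. By (28) and the preceding paragraph, $\delta\ge c>0$ for $\tau\le\tau_1$ and small $\varepsilon$. Then (25) gives $\|F\|_{H^s}\le C_s$ for each fixed $s$.

Integrating (26) and (27), we obtain
$$\|F(t)-\varphi_0\|_{C^{k+1}}\le C\varepsilon\log(1/\varepsilon), \tag{29}$$
and the support moves by $O(\varepsilon\log(1/\varepsilon))$. This strictly improves (24). By Theorem 1, the solution therefore exists and satisfies (24) beyond the time $\tau_1/\varepsilon$. Since $F-\varphi_0$ vanishes at $p=0$, division by $p$ turns (29) into (22). Part (i) is proved.

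### 5.3. Approach to the critical time

Assume now that $\partial_y^2f_0\ne0$ on $\mathcal M$. Cover $\mathcal M$ by the interiors of finitely many closed rectangles $I\times I'$ in the $(y,v)$ plane, centred at points of $\mathcal M$. Choose them so that on each one:

- $|\partial_yg_0|\ge2c_1>0$;
- $g_0$ has strictly opposite signs on the two sides $\partial I\times I'$;
- $\operatorname{Re}K_0\le-3\kappa/4$.

By compactness, there are $c_2>0$ and $\gamma\in(0,\tau_*/2)$ such that $|1+\tau K_0|\ge2c_2$ at all real $(y,v)$ outside the rectangles, whenever $|\tau-\tau_*|\le\gamma$. Put $\tau_1=\tau_*-\gamma$.

Let $\tau'$ be the largest number not exceeding $\tau_*+\gamma$ such that the hyperbolic solution exists and satisfies (24) for $\tau<\tau'$. By Section 5.2, $\tau'>\tau_1$. Let $\tau_1\le\tau<\tau'$.

*Lower bound for $\delta$.* Outside the rectangles, $|1+\tau K|\ge c_2$ by (28). In a rectangle, $|g_y|\ge c_1$ and $g(\tau,\cdot,v)$ has exactly one zero $Y(\tau,v)$. This zero satisfies $|Y_\tau|\le C\varepsilon$ and lies within $C(\beta+\varepsilon)$ of the zero $Y_0(v)$ of $g_0$. The function
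$$\xi(\tau,v)=1+\tau K(\tau,Y(\tau,v),v)$$
is real. By (28),
$$\xi=1-\tau\,\Theta(Y_0(v),v)+O(\beta+\varepsilon),\qquad \xi_\tau=K+\tau(K_\tau+K_\zeta Y_\tau)\le-\frac\kappa2. \tag{30}$$

Since $\Theta\le\kappa$, we have $\xi(\tau_1,v)>0$. Hyperbolicity prevents $\xi$ from vanishing before $\tau'$. Therefore $\xi(\tau,v)\ge\kappa(\tau'-\tau)/2$. Moreover, throughout the rectangle,
$$|1+\tau K(\tau,y,v)|\ge\max\{\pi\tau c_1|y-Y|,\ \xi-C|y-Y|\}\ge c\,\xi. \tag{31}$$
Since $\delta$ is determined by real $z$, we conclude that
$$\delta\ge c_3(\tau'-\tau),$$
where $c_3>0$ depends only on $f_0$.

*Regularity up to $\tau'$.* For fixed $s$ and small $\varepsilon$, we have $C_s/(1+t)\le C_0$ when $\tau\ge\tau_1$. Integrating (25) from $\tau_1$ gives
$$\|F\|_{H^s}\le C_s(\tau'-\tau)^{-N},\qquad N=2C_0/c_3 .$$
The exponent $N$ is independent of $s$, so lower norms can be recovered by interpolation and integration in time. A similar hierarchy of singular energies is used in the theory of shock formation [16].

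Choose $s>(4N+1)(k+3)$. Since $\|F\|_{L^2}$ is bounded by (24), the Gagliardo–Nirenberg inequality gives
$$\|F\|_{C^{k+2}}\le C\|F\|_{L^2}^{1-(k+3)/s}\|F\|_{H^s}^{(k+3)/s}\le C(\tau'-\tau)^{-1/4}.$$
Then (26) yields
$$\|F_\tau\|_{C^{k+1}}\le C\varepsilon(\tau'-\tau)^{-1/2},$$
which is integrable. Consequently (29) holds up to $\tau'$, and $F$ has a limit in $C^{k+1}$ as $\tau\to\tau'$. Together with (27), this again strictly improves (24).

*Value of $\tau'$.* We now have $\beta=O(\varepsilon\log(1/\varepsilon))$. At the centre of a rectangle $\Theta=\kappa$, so (30) and $\xi>0$ give
$$\tau'\le\tau_*+C\varepsilon\log(1/\varepsilon)<\tau_*+\gamma .$$
Neither the restriction $\tau'\le\tau_*+\gamma$ nor (24) ends the interval, so $\tau'=\varepsilon T_\varepsilon$.

The norms $\|\varphi\|_{C^2}$ and $\|j_x\|_\infty$ stay bounded, so Theorem 1 forces $\liminf\delta=0$ as $t\to T_\varepsilon$. Since $\chi$ converges uniformly, its limit has a real zero. By (31), $\inf_v\xi$ tends to zero along a sequence of times in one of the rectangles. On the other hand, (30) gives $\xi\ge1-\tau\kappa-C\varepsilon\log(1/\varepsilon)$. Hence $\tau'\ge\tau_*-C\varepsilon\log(1/\varepsilon)$. This proves (23) and completes the proof of Theorem 3. ∎

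**Remark.** The time scale has a simple interpretation. In a freely expanding cloud, the density decays like $\varepsilon/t$ and the variance of the momenta like $t^{-2}$. In the fluid dynamic limit [1, 5], hyperbolicity requires the variance to exceed $n\bar p^2/3$, where $\bar p$ is the mean momentum. This fails at times of order $1/\varepsilon$. Formula (21) gives the exact kinetic threshold.

## 6. Kinetic roll-over

We call a profile $p\mapsto f(t,x,p)$ *single-peaked* if all its superlevel sets are intervals. Two examples show that the number of peaks does not determine the onset of instability.

### 6.1. Roll-over without instability

Let $f_0=U(x)W(p)$, where $U,W\in C_c^\infty$ are nonnegative, $W$ is single-peaked, and $W(0)>0$. Let $U$ vanish at $y_0,y_2,\dots,y_{2m}$ and be positive at $y_1,y_3,\dots,y_{2m-1}$, where $y_0<y_1<\dots<y_{2m}$. All initial profiles are single-peaked.

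Choose $t_1$ so that $W(-y_i/t)\ge W(0)/2$ for all $i$ and all $t\ge t_1$. By (22),
$$\varepsilon^{-1}f(t,0,-y_i/t)=U(y_i)W(-y_i/t)+O(\varepsilon\log(1/\varepsilon)).$$
Fix $\tau_1<1/\kappa$ and take $\varepsilon$ small. Then the profile at $x=0$ has at least $m$ peaks throughout $t_1\le t\le\tau_1/\varepsilon$, and the flow is hyperbolic on this whole interval. The number $m$ is arbitrary, and $t_1$ does not depend on $\varepsilon$.

### 6.2. Loss of hyperbolicity without roll-over

Let $f_0=W(x^2+p^2)$, where $W$ is smooth, $W'<0$ on $[0,1)$, and $W=0$ on $[1,\infty)$. In $\{f_0>0\}$, the derivative $\partial_yf_0$ vanishes only at $y=0$, where $\partial_y^2f_0=2W'(v^2)<0$. So Theorem 3(ii) applies.

Take $Q=[-4,4]^2$, and let $\Psi_t$ be the flow of $\mathbf V$. By (27), for $t<T_\varepsilon$ the map $\Psi_t$ differs from the identity by $O(\varepsilon\log(1/\varepsilon))$ in $C^2$ on the disc of radius $3$. Hence $|\Psi_t^{-1}|^2$ is convex on the disc of radius $2$, which contains the support of the solution.

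In the $(y,p)$ plane we have $f=\varepsilon W(|\Psi_t^{-1}|^2)$, so the superlevel sets of $f$ are convex. The lines $x=\text{const}$ are straight in that plane. Therefore every profile stays single-peaked up to and including the time $T_\varepsilon$, at which hyperbolicity is lost.

## 7. Conclusion

It is proved that the Russo–Smereka equation (1) has no nonzero compactly supported solution that stays smooth and hyperbolic for all positive times. The lifespan obeys the explicit bound (13). For dilute clouds it is of exact order $1/\varepsilon$. Under the nondegeneracy condition of Theorem 3 it is given by (21) and (23), and the distribution function stays regular until a real zero of $\chi$ appears. Roll-over is not necessary for this transition, and its occurrence does not by itself destroy hyperbolicity.

For large data, Theorem 2 does not determine whether smoothness or hyperbolicity fails first. Continuation beyond $T_+$ is not addressed. Neither are flows with nonzero states at infinity, such as the Riemann problem computed in [5].
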